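\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,cite,indentfirst,hyperref}
\parskip=\medskipamount
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\rd}{{\rm d}}
\newcommand{\ri}{{\rm i}}
\newcommand{\rL}{{\rm L}}
\newcommand{\rR}{{\rm R}}
\newcommand{\pa}{\partial}
\newcommand{\q}{\theta}
\newcommand{\vq}{\vartheta}
\newcommand{\z}{\zeta}
\newcommand{\e}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cV}{{\cal V}}
\newcommand{\sOSp}{\mathsf{OSp}}
\newcommand{\sSL}{\mathsf{SL}}
\newcommand{\sSO}{\mathsf{SO}}
\newcommand{\ip}[2]{\langle #1 | #2 \rangle}

\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{15mm}

\begin{center}
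{\Large \bf Ba\~nados geometries in $\boldsymbol{(p,q)}$ AdS superspace}
\end{center}
\vspace{10mm}

\begin{abstract}
We construct the supersymmetric extension of the Ba\~nados metric in three-dimensional $(p,q)$ anti-de Sitter (AdS) superspace, for all $p$ and $q$ and to all orders in the Grassmann variables. Every solution of the AdS superspace constraints with Brown-Henneaux asymptotics is shown to take this form in a unique Fefferman-Graham gauge, and the statement extends to curved boundaries. The embedding formalism of Kuzenko and Turner is generalised from the AdS vacuum to the whole family. Their expectation that the deformation is governed by a conformal $(p,q)$ supercurrent multiplet is confirmed for $p,q\leq4$. For $p\geq5$ we prove that no such supercurrent with an affine transformation law can parametrise the geometries. Its place is taken by a constrained three-form superfield, whose constraint we solve in closed form.
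\end{abstract}
\vfill
\end{titlepage}

\tableofcontents
\vspace{1cm}
\hrule

\section{Introduction}

In three dimensions, all solutions of the Einstein equations with a negative cosmological constant are locally isometric, and they are distinguished by their behaviour at infinity. Any solution obeying the Brown-Henneaux conditions \cite{BH} can be brought, near the boundary, to the Ba\~nados form \cite{Banados}
\begin{equation}
\rd s^2=\frac{\ell^2}{z^2}\Big\{\rd z^2-\big(\rd u^{++}+z^2\,t_\rR(u^{--})\,\rd u^{--}\big)\big(\rd u^{--}+z^2\,t_\rL(u^{++})\,\rd u^{++}\big)\Big\}~,
\label{banados}
\end{equation}
where the arbitrary functions $t_\rL$ and $t_\rR$ make up the boundary energy-momentum tensor. Thus the Fefferman-Graham expansion terminates, as it also does for a curved boundary \cite{SS}. The diffeomorphism which takes \eqref{banados} to Poincar\'e coordinates is known explicitly \cite{Roberts}.

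The superspace counterpart of the Einstein equations is the algebra of covariant derivatives of ${\rm AdS}^{(3|p,q)}$ \cite{KLTM},
\begin{subequations}\label{algebra}
\begin{align}
\{\cD^I_\alpha,\cD^J_\beta\}&=2\ri\delta^{IJ}\cD_{\alpha\beta}-4\ri S^{IJ}{\cal M}_{\alpha\beta}-4\ri\ve_{\alpha\beta}S^{K[I}\delta^{J]L}{\cal N}_{KL}~,\\
[\cD_a,\cD^J_\beta]&=S^J{}_K(\gamma_a)_\beta{}^\gamma\cD^K_\gamma~,\qquad
[\cD_a,\cD_b]=-\ell^{-2}{\cal M}_{ab}~.
\end{align}
\end{subequations}
Here $\cal M$ and $\cal N$ generate Lorentz and $\sSO(p+q)$ transformations. The symmetric tensor $S^{IJ}$ is covariantly constant, with $p$ eigenvalues equal to $1/(2\ell)$ and $q$ equal to $-1/(2\ell)$.

Building on \cite{KTM}, Kuzenko and Turner \cite{KT} gave the supertwistor embedding and the coset geometry of ${\rm AdS}^{(3|p,q)}$, including its Poincar\'e patch. They posed the problem of extending \eqref{banados} to a family of solutions of \eqref{algebra}. They expected the deformation to be described by two chiral supercurrents of dimensions $\frac12(4-p)$ and $\frac12(4-q)$, both singlets under the $R$-symmetry. As far as we know, this problem has remained open for every $(p,q)\neq(0,0)$.

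Two bodies of work come closest to it. At the component level, the asymptotic form of the fields of AdS supergravity \cite{AT} was found in \cite{BBCHO} for minimal supersymmetry, and by Henneaux, Maoz and Schwimmer \cite{HMS} in general. The latter authors showed that the asymptotic symmetries form the nonlinear superconformal algebras of \cite{Knizhnik,Bershadsky}. These analyses take place in ordinary spacetime. In one-dimensional superspace, Kozyrev and Krivonos \cite{KK} studied the constrained Cartan forms of $\sOSp(p|2)$ and expressed them through a three-form super-Schwarzian subject to a quadratic constraint. Their result is one of our ingredients. We also borrow from \cite{CHvD,Banados,HMS} the idea of generating the radial dependence by a gauge transformation, which here has to include fermionic radial directions.\footnote{The approach to the boundary of the undeformed ${\rm AdS}_5\times S^5$ superspace was studied in \cite{ORRT}.}

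In this paper the problem is solved for all $p$ and $q$. The results are the following.
\begin{enumerate}
\item[(i)] The supervielbein and connection extending \eqref{banados} are obtained in closed form, eqs. \eqref{bulk}, \eqref{chiral} and \eqref{vielbein}.
\item[(ii)] Every solution of \eqref{algebra} with Brown-Henneaux asymptotics reduces to exactly one of these geometries by exactly one transformation that is trivial at the boundary. The same holds for an arbitrary boundary supervielbein. On a flat boundary, the conservation equations for the supercurrents are derived rather than imposed.
\item[(iii)] Each Ba\~nados geometry is mapped explicitly into supertwistor space. This gives its bi-supertwistors, its two-point function and the finite superdiffeomorphism to the Poincar\'e patch.
\item[(iv)] The constraint of \cite{KK} is solved in terms of the component fields of \cite{HMS}. The supercurrent of \cite{KT} parametrises the left sector for $p\leq3$, and for $p=4$ up to an additive constant. For $p\geq5$ it cannot do so with any affine transformation law. The right sector behaves in the same way.
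\end{enumerate}

Section \ref{S2} recalls the coset geometry in a form suited to our purposes. The Ba\~nados superspaces are constructed in section \ref{S3}, and their completeness is proved in section \ref{S4}. Section \ref{S5} deals with their supertwistor description, and section \ref{S6} with the supercurrents. There are two appendices, one for conventions and one for the Bianchi identities.

\section{A review of the coset construction}\label{S2}

In this section we collect the results of \cite{KT} that are needed below, written so that the left and right sectors look alike.

\subsection{Structure equations}

A real even supertwistor is a column $Z=(\lambda,\mu,\ri\e_I)^{\rm T}$, where $\lambda$ and $\mu$ are real bosons and $\e_I$, $I=1,\dots,p$, are real fermions. The supergroup $\sOSp_+(p|2;{\mathbb R})$ preserves the antisymmetric inner product
\begin{equation}
\ip{Z}{Z'}=\lambda\mu'-\mu\lambda'+\ri\,\e\cdot\e'~.
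\label{inner}
\end{equation}
The realisation $\sOSp_-(q|2;{\mathbb R})$ is obtained from $\sOSp_+(q|2;{\mathbb R})$ by conjugation with $\sigma={\rm diag}(\sigma_1,{\bf 1}_q)$. Its inner product is $\ip{\sigma Z}{\sigma Z'}_-=-\ip{Z}{Z'}$. The AdS superspace is the quotient of
$\sOSp_+(p|2;{\mathbb R})\times\sOSp_-(q|2;{\mathbb R})$ by
$H=\sSL(2,{\mathbb R})\times\sSO(p)\times\sSO(q)$.
The point represented by a group element is the pair of two-planes $(\cP_\rL,\cP_\rR)$ formed by the first two columns of its two factors, taken modulo $(\cP_\rL,\cP_\rR)\sim(\cP_\rL N,\cP_\rR N)$ with $N\in\sSL(2,{\mathbb R})$.

We write group elements and connections as $(\,\cdot_\rL\,,\ \sigma\,\cdot_\rR\,\sigma)$, so that both factors belong to the $+$ realisation. An element of $H$ is then given by
\begin{equation}
H_\rL={\rm diag}(N,\rho_\rL)~,\qquad H_\rR={\rm diag}(\sigma_1N\sigma_1,\rho_\rR)~,
\label{H}
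\end{equation}
with $\rho_\rL\in\sSO(p)$ and $\rho_\rR\in\sSO(q)$. A formula without a label L or R refers to the left sector, and it holds in the right sector with $p$ replaced by $q$.

A connection has the form
\begin{equation}
\omega=\left(\begin{array}{cc|c} h&-e&\psi^{\rm T}\\ k&-h&-\chi^{\rm T}\\ \hline \ri\chi&\ri\psi&r\end{array}\right)~,\qquad r^{\rm T}=-r~,
\label{omega}
\end{equation}
and the equation $\rd\omega+\omega\wedge\omega=0$ reads
\begin{subequations}\label{MC}
\begin{align}
\rd e+2h\wedge e-\ri\,\psi_I\wedge\psi_I&=0~,\label{MCe}\\
\rd\psi_I+h\wedge\psi_I+e\wedge\chi_I+r_{IJ}\wedge\psi_J&=0~,\label{MCpsi}\\
\rd h-e\wedge k+\ri\,\psi_I\wedge\chi_I&=0~,\label{MCh}\\
\rd r_{IJ}+r_{IK}\wedge r_{KJ}-\ri\,\psi_I\wedge\chi_J+\ri\,\psi_J\wedge\chi_I&=0~,\label{MCr}\\
\rd\chi_I-h\wedge\chi_I-k\wedge\psi_I+r_{IJ}\wedge\chi_J&=0~,\label{MCchi}\\
\rd k-2h\wedge k-\ri\,\chi_I\wedge\chi_I&=0~.\label{MCk}
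\end{align}
\end{subequations}
In the symmetric decomposition of section 5.3 of \cite{KT}, the supervielbein consists of $\psi_{\rL,\rR}$, $\chi_{\rL,\rR}$ and
\begin{equation}
E^z=h_\rL+h_\rR~,\qquad E^{++}=e_\rL+k_\rR~,\qquad E^{--}=e_\rR+k_\rL~.
\label{E}
\end{equation}
The Lorentz connection consists of the differences $h_\rL-h_\rR$, $e_\rL-k_\rR$ and $e_\rR-k_\rL$, while $r_{\rL,\rR}$ are the $R$-symmetry connections. The metric is $\rd s^2=\ell^2\{(E^z)^2-E^{++}E^{--}\}$.

The equations \eqref{MC} state that the torsion and curvature have constant components, given by the structure constants. It is shown in section 5 of \cite{KT} that, with the generators suitably normalised, these are the torsion and curvature of \eqref{algebra} in the frame where $S^{IJ}$ is diagonal. Accordingly, by a \emph{solution of the AdS constraints} we mean a flat pair $(\omega_\rL,\omega_\rR)$ on a supermanifold of dimension $(3|2p+2q)$ whose supervielbein is invertible.

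\subsection{Poincar\'e coordinates}

The Poincar\'e coordinates of \cite{KT} are $z>0$ and
\begin{equation}
(u,\q,\vq)_\rL=(u^{++},\q^+_{\overline I},\q^-_{\overline I})~,\qquad
(u,\q,\vq)_\rR=(u^{--},\q^-_{\underline I},\q^+_{\underline I})~.
\end{equation}
The variables $(u,\q)_{\rL,\rR}$ parametrise the boundary ${\mathbb M}^{(2|p,q)}$, and $(z,\vq_\rL,\vq_\rR)$ are normal to it. In each sector we define
\begin{equation}
\Pi=\rd u+\ri\,\q\cdot\rd\q~,\qquad \pa=\frac{\pa}{\pa u}~,\qquad D_I=\frac{\pa}{\pa\q_I}+\ri\q_I\pa~,
\end{equation}
so that $\rd=\Pi\,\pa+\rd\q_ID_I$ on functions of $(u,\q)$, and $\{D_I,D_J\}=2\ri\delta_{IJ}\pa$. We will use the group elements $\Delta(z)={\rm diag}(z^{1/2},z^{-1/2},{\bf 1})$ and
\begin{equation}
\Psi_{\rm vac}=\left(\begin{array}{cc|c}1&-u&\q^{\rm T}\\0&1&0\\ \hline 0&\ri\q&{\bf 1}\end{array}\right),\quad
s(\z)=\left(\begin{array}{cc|c}1&0&0\\0&1&-\z^{\rm T}\\ \hline \ri\z&0&{\bf 1}\end{array}\right),\quad
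\kappa(c)=\left(\begin{array}{cc|c}1&0&0\\c&1&0\\ \hline 0&0&{\bf 1}\end{array}\right).
\end{equation}
The last two commute. Set
\begin{equation}
b=s(\z)\Delta(z)~,\qquad \z=\vq/z~.
\label{b}
\end{equation}
The first two columns of $\Psi_{\rm vac}\,b$ form the matrix
\begin{equation}
\frac1{\sqrt z}\left(\begin{array}{cc}z+\ri\,\q\cdot\vq&-u\\0&1\\ \hline \ri\vq&\ri\q\end{array}\right)~,
\label{poincare}
\end{equation}
which is the Poincar\'e two-plane of \cite{KT}. Hence $\Psi_{\rm vac}\,b$ differs from the coset representative used there only by a local $R$-symmetry rotation.

\section{Ba\~nados superspaces}\label{S3}

In this section the Poincar\'e patch is deformed by replacing $\Psi_{\rm vac}^{-1}\rd\Psi_{\rm vac}$ with a more general flat connection.

\subsection{From the boundary to the bulk}

Let $\cB$ be a supermanifold of dimension $(2|p+q)$, and let $a=(a_\rL,a_\rR)$ be a flat connection on it. The entries of $a$, arranged as in \eqref{omega}, will carry a bar. We assume that $\bar e_{\rL,\rR}$ and $\bar\psi_{\rL,\rR}$ form a basis of one-forms on $\cB$. Flat connections of this kind were proposed in \cite{KR} as the definition of conformal $(p,q)$ supergravity in two dimensions.

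Adjoin the coordinates $z$, $\z_\rL$ and $\z_\rR$, and define
\begin{equation}
\omega[a]=b^{-1}a\,b+b^{-1}\rd b~.
\label{omegaa}
\end{equation}
This connection is flat. Multiplying the matrices gives
\begin{subequations}\label{bulk}
\begin{align}
e&=z^{-1}\bar e~,\qquad \psi=z^{-1/2}\big(\bar\psi+\bar e\,\z\big)~,\qquad
h=\bar h+\frac{\rd z}{2z}-\ri\,\z\cdot\bar\psi~,\\
r&=\bar r-\ri\big(\bar\psi\z^{\rm T}+\z\bar\psi^{\rm T}+\bar e\,\z\z^{\rm T}\big)~,\\
\chi&=z^{1/2}\big(\bar\chi+\rd\z+\bar r\z-\bar h\z+\ri(\z\cdot\bar\psi)\z\big)~,\\
k&=z\big(\bar k+2\ri\,\z\cdot\bar\chi+\ri\,\z\cdot(\rd\z+\bar r\z)\big)~.
\end{align}
\end{subequations}
Invertibility of the supervielbein is decided by its body. The fermionic block is triangular in $(\bar\psi,\rd\z)$ and is always invertible. The bosonic block is invertible where $\bar e_\rL+z^2\bar k_\rR$ and $\bar e_\rR+z^2\bar k_\rL$ are independent, in particular for small $z$. Thus $\omega[a]$ is a solution of the AdS constraints.

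\subsection{Chiral connections}\label{S32}

We call a flat connection on ${\mathbb R}^{1|p}$ \emph{chiral} if
\begin{equation}
\bar e=\Pi~,\qquad \bar\psi=\rd\q~,\qquad \bar h=0~.
\label{chiraldef}
\end{equation}
These are the conditions analysed in section 5 of \cite{KK}, and the results of this subsection are due to those authors. We rederive them in our conventions.

Equation \eqref{MCe} holds identically. Expanding the other forms in $\Pi$ and $\rd\q$, one solves \eqref{MCpsi} and \eqref{MCh} by
\begin{equation}
\bar r_{IJ}=\Pi J_{IJ}+\ri\,\rd\q_K\Sigma_{KIJ}~,\quad
\bar\chi_I=\Pi G_I-J_{IJ}\rd\q_J~,\quad
\bar k=\Pi T-\ri\,\rd\q_IG_I~.
\label{chiral}
\end{equation}
Here $\Sigma_{IJK}$ is totally antisymmetric, because the $\rd\q\wedge\rd\q$ part of \eqref{MCpsi} requires $\Sigma_{KIJ}+\Sigma_{JIK}=0$. The real superfields $\Sigma$, $J$, $G$ and $T$ have dimensions $\frac12$, $1$, $\frac32$ and $2$. The $\rd\q\wedge\rd\q$ part of \eqref{MCr} is
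\begin{equation}
v_Kv_L\big(D_K\Sigma_{LIJ}+\ri\,\Sigma_{KIM}\Sigma_{LMJ}\big)=v^2J_{IJ}+v_IJ_{JK}v_K-v_JJ_{IK}v_K~,
\label{constraint}
\end{equation}
for every commuting vector $v$. The trace of \eqref{constraint}, and the traces of the $\Pi\wedge\rd\q$ parts of \eqref{MCr} and \eqref{MCchi}, give
\begin{subequations}\label{traces}
\begin{align}
(p-2)J_{IJ}&=D_K\Sigma_{KIJ}+\ri\,\Sigma_{KIM}\Sigma_{KMJ}~,\\
(p-1)G_J&=-\ri D_IJ_{IJ}-J_{KM}\Sigma_{KMJ}~,\label{trG}\\
p\,T&=-D_IG_I+J_{IJ}J_{IJ}~.\label{trT}
\end{align}
\end{subequations}
The rest of \eqref{MC} follows from \eqref{constraint} and \eqref{traces}, as shown in appendix \ref{AppB}.

For $p\leq2$ there is no $\Sigma$, and the right-hand side of \eqref{constraint} vanishes identically. A chiral connection is then determined by one unconstrained superfield, namely $T$, $G$ or $J_{12}$ for $p=0$, $1$ or $2$. For $p\geq3$ it is determined by $\Sigma_{IJK}$, subject to the traceless part of \eqref{constraint}.

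\subsection{Supervielbein and metric}

By a \emph{Ba\~nados superspace} we mean the geometry $\omega[a]$ built from a chiral connection $a_\rL$ on ${\mathbb R}^{1|p}$ and a chiral connection $a_\rR$ on ${\mathbb R}^{1|q}$. Substituting \eqref{chiraldef} and \eqref{chiral} into \eqref{bulk}, we obtain its supervielbein:
\begin{subequations}\label{vielbein}
\begin{align}
E^z&=z^{-1}\big(\rd z-\ri\,\vq_\rL\cdot\rd\q_\rL-\ri\,\vq_\rR\cdot\rd\q_\rR\big)~,\\
E^{++}&=z^{-1}\big(\Pi_\rL+\ri\,\vq_\rR\cdot\rd\vq_\rR+\cQ_\rR\big)~,\\
E^{--}&=z^{-1}\big(\Pi_\rR+\ri\,\vq_\rL\cdot\rd\vq_\rL+\cQ_\rL\big)~,\\
\psi&=z^{-1/2}\big(\rd\q+z^{-1}\Pi\,\vq\big)~,\\
\chi&=z^{-1/2}\big(\rd\vq+\bar r\vq+z\bar\chi-z^{-1}\vq\,(\rd z-\ri\,\vq\cdot\rd\q)\big)~.
\end{align}
The deformation of the metric is carried by a one-form that is quadratic in the normal coordinates,
\begin{align}
\cQ&=z^2\bar k+2\ri z\,\vq\cdot\bar\chi+\ri\,\vq\cdot\bar r\vq\nonumber\\
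&=\Pi\big(z^2T+2\ri z\,\vq_IG_I+\ri J_{IJ}\vq_I\vq_J\big)
-\ri\,\rd\q_K\big(z^2G_K+2zJ_{KI}\vq_I-\ri\,\Sigma_{KIJ}\vq_I\vq_J\big)~.
\end{align}
\end{subequations}
The supervielbein is invertible wherever the body of $z^4T_\rL T_\rR$ differs from one. For $\cQ=0$, the metric $\ell^2\{(E^z)^2-E^{++}E^{--}\}$ is that of the Poincar\'e patch in \cite{KT}. At $\q=\vq=0$ it is \eqref{banados}, with $t=T|$.

\section{Fefferman-Graham gauge}\label{S4}

In this section we prove that the solutions \eqref{bulk} exhaust the asymptotically AdS geometries. The proof does not depend on the boundary being flat, so we first treat a general boundary.

\subsection{Boundary conditions}

Fix a basis of one-forms $(\bar e,\bar\psi)_{\rL,\rR}$ on $\cB$. Consider a neighbourhood of $z=0$ in the space with coordinates $m\in\cB$, $\z_\rL$, $\z_\rR$ and $z\geq0$. A function or form is called \emph{regular} if it is smooth up to and including $z=0$ in these coordinates. We say that a solution of the AdS constraints, defined for $z>0$, has \emph{Brown-Henneaux asymptotics} if in each sector the forms
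\begin{subequations}\label{BHcond}
\begin{equation}
z\,e~,\qquad z^{1/2}\psi~,\qquad h-\frac{\rd z}{2z}~,\qquad r~,\qquad z^{-1/2}\chi~,\qquad z^{-1}k
\end{equation}
are regular, and the pull-backs of the first two to $z=0$ are
\begin{equation}
z\,e\;\to\;\bar e~,\qquad z^{1/2}\psi\;\to\;\bar\psi+\bar e\,\z~.
\end{equation}
\end{subequations}
The powers of $z$ are those familiar from the component theory \cite{HMS}. The term $\bar e\,\z$ identifies the fermionic normal coordinate at the boundary. No chirality or radial gauge condition is imposed.

A \emph{trivial transformation} consists of a regular superdiffeomorphism and a regular local $H$-transformation, both equal to the identity at $z=0$, with $z'/z\to1$. A flat connection $a$ on $\cB$ is called \emph{adapted} if its $e$ and $\psi$ entries are the given basis, and if $\bar h_\rL+\bar h_\rR$ has no components along $\bar e_\rL$ and $\bar e_\rR$ in that basis. It is clear from \eqref{bulk} that $\omega[a]$ obeys \eqref{BHcond}. The converse is our main result:
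\begin{quote}
\emph{Every solution of the AdS constraints with Brown-Henneaux asymptotics is related near $z=0$, by a trivial transformation, to $\omega[a]$ with $a$ adapted. Both $a$ and the transformation are unique.}
\end{quote}
We first extract $a$ and then construct the transformation.

\subsection{The boundary connection}\label{S42}

Given a solution $\omega$, put
\begin{equation}
\hat a=b\,\omega\,b^{-1}-\rd b\,b^{-1}~.
\end{equation}
The six forms in \eqref{BHcond} are the entries of $\Delta\omega\Delta^{-1}-\rd\Delta\,\Delta^{-1}$, and $s(\z)$ is regular. Therefore $\hat a$ is regular and flat. Its pull-back $a'$ to $z=0$ is a flat connection on the space with coordinates $(m,\z_\rL,\z_\rR)$, with $e=\bar e$ and $\psi=\bar\psi$.

Let $v$ be an even vector field along the $\z$ directions, and $\iota_v$ the contraction with it. This contraction annihilates $\bar e$, $\bar\psi$ and their differentials. Applied to \eqref{MCe} it gives $\iota_vh=0$. Applied to \eqref{MCpsi} it then gives
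\begin{equation}
(\iota_vr_{IJ})\,\bar\psi_J-\bar e\;\iota_v\chi_I=0\qquad\Longrightarrow\qquad \iota_vr=0~,\quad\iota_v\chi=0~.
\label{vertical}
\end{equation}
In particular $h_\rL$ and $h_\rR$ can be expanded in the basis on $\cB$.

A gauge transformation by $\kappa(c)$ leaves $e$ and $\psi$ unchanged and sends $h$ to $h-c\,e$. Hence there are unique functions $f_\rL$ and $f_\rR$ such that the connection
\begin{equation}
a=\kappa(f)^{-1}a'\kappa(f)+\kappa(f)^{-1}\rd\kappa(f)
\label{adef}
\end{equation}
has no $\bar e_\rL$ or $\bar e_\rR$ component in $h_\rL+h_\rR$. The argument leading to \eqref{vertical} applies to $a$ as well. Contracting \eqref{MCh} with $v$ and adding the two sectors, we find for the Lie derivative
\begin{equation}
{\cal L}_v(h_\rL+h_\rR)=-(\iota_vk_\rL)\,\bar e_\rL-(\iota_vk_\rR)\,\bar e_\rR~.
\end{equation}
The basis does not depend on $\z$, so the left-hand side has no $\bar e$ components. It follows that $\iota_vk=0$, and hence $\iota_va=0$. Flatness now gives ${\cal L}_va=-\iota_v(a\wedge a)=0$. Thus $a$ is an adapted connection on $\cB$.

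\subsection{The coordinate transformation}

Work over a simply connected open subset of $\cB$. Choose group-valued functions $\Psi(m)$ and $\hat\Psi(m,\z,z)$ with $\Psi^{-1}\rd\Psi=a$ and $\hat\Psi^{-1}\rd\hat\Psi=\hat a$. The function $\hat\Psi$ is regular, and by \eqref{adef} it can be normalised so that
\begin{equation}
\hat\Psi|_{z=0}=\Psi\,\kappa(-f)~.
\label{initial}
\end{equation}
The connections $\omega$ and $\omega[a]$ are the Maurer-Cartan forms of $\hat\Psi b$ and $\Psi b$. We therefore have to solve
\begin{equation}
\hat\Psi\,s(\z)\Delta(z)=\Psi(m')\,s(\z')\Delta(z')\,H
\label{tosolve}
\end{equation}
in both sectors, for the new coordinates and for $H$ of the form \eqref{H}.

For a trivial transformation we may write, near $z=0$,
\begin{equation}
z'=\alpha z~,\qquad N=\Delta(\beta)\,\kappa(z\gamma_\rL)\,\kappa(z\gamma_\rR)^{\rm T}~,
\end{equation}
where $\alpha$, $\beta$, $\gamma_\rL$ and $\gamma_\rR$ are regular and the upper $2\times2$ blocks are understood. Multiply \eqref{tosolve} by $\Delta(z)^{-1}$ on the right, and use
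\begin{equation}
\Delta(z)\kappa(c)\Delta(z)^{-1}=\kappa(c/z)~,\qquad \Delta(z)\kappa(c)^{\rm T}\Delta(z)^{-1}=\kappa(zc)^{\rm T}~.
\end{equation}
The equations become
\begin{subequations}\label{IFT}
\begin{align}
\hat\Psi_\rL\,s(\z_\rL)&=\Psi_\rL(m')\,s(\z'_\rL)\,\Delta(\alpha\beta)\,\kappa(\gamma_\rL)\,\kappa(z^2\gamma_\rR)^{\rm T}\rho_\rL~,\\
\hat\Psi_\rR\,s(\z_\rR)&=\Psi_\rR(m')\,s(\z'_\rR)\,\Delta(\alpha/\beta)\,\kappa(z^2\gamma_\rL)^{\rm T}\kappa(\gamma_\rR)\,\rho_\rR~,
\end{align}
\end{subequations}
in which everything is regular. By \eqref{initial}, they are solved at $z=0$ by
\begin{equation}
m'=m~,\qquad\z'=\z~,\qquad\alpha=\beta=1~,\qquad\gamma=-f~,\qquad\rho={\bf 1}~.
\label{zero}
\end{equation}

At $z=0$ the Jacobian of the right-hand side with respect to the unknowns is invertible. Indeed, the variables $(\z',\alpha,\beta,\gamma,\rho)$ are local coordinates on the subgroup whose Lie superalgebra is defined by $e=\psi=0$ in both sectors. The variations of $m'$ span a complement to this subalgebra, because the $e$ and $\psi$ entries of $a$ form a basis on $\cB$. By the implicit function theorem, \eqref{IFT} has a unique regular solution near $z=0$ extending \eqref{zero}. This solution is a trivial transformation.

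To prove uniqueness, suppose that some trivial transformation relates $\omega$ to $\omega[\tilde a]$ with $\tilde a$ adapted. Then \eqref{IFT} holds with $\Psi$ replaced by a suitably normalised solution of $\tilde\Psi^{-1}\rd\tilde\Psi=\tilde a$. At $z=0$ this gives $\tilde\Psi=\Psi\,\kappa(-f-\gamma)$, so that $\tilde a$ has $h=\bar h+(f+\gamma)\bar e$. Both connections are adapted, which forces $\gamma=-f$ and $\tilde\Psi=\Psi$. The transformation is therefore the one found above. Being unique, the local transformations agree on overlaps, and the proof is complete.

\subsection{Flat boundary}\label{S44}

Now let $\cB={\mathbb M}^{(2|p,q)}$, with $\bar e=\Pi$ and $\bar\psi=\rd\q$ in both sectors, and let $a$ be adapted. Equation \eqref{MCe} reduces to $\bar h\wedge\Pi=0$. Thus $\bar h_\rL$ is proportional to $\Pi_\rL$ and $\bar h_\rR$ to $\Pi_\rR$, and the adaptedness condition gives $\bar h_\rL=\bar h_\rR=0$.

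Let $v$ be an even vector field along $(u,\q)_\rR$. Contracting the left equation \eqref{MCpsi} with $v$ gives $\iota_v\bar r_\rL=\iota_v\bar\chi_\rL=0$, as in \eqref{vertical}. Equation \eqref{MCh} then gives $\iota_v\bar k_\rL=0$. Hence $\iota_va_\rL=0$ and ${\cal L}_va_\rL=0$, which means that $a_\rL$ is a chiral connection depending on $(u,\q)_\rL$ alone. The same applies to $a_\rR$. We conclude:
\begin{quote}
\emph{Modulo trivial transformations, the solutions of the AdS constraints with Brown-Henneaux asymptotics and flat boundary are in one-to-one correspondence with the Ba\~nados superspaces \eqref{vielbein}.}
\end{quote}

\section{Supertwistor construction}\label{S5}

In this section we show that a Ba\~nados superspace is encoded in one supertwistor field per sector, and use these fields to extend the embedding formalism of \cite{KT}.

\subsection{Super Hill equations}

Let $a$ be a chiral connection, and let $\Psi(u,\q)\in\sOSp_+(p|2;{\mathbb R})$ solve $\rd\Psi=\Psi a$. The solution is unique up to a constant left factor. A row $(y,x,w_I)$ of $\Psi$ obeys
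\begin{equation}
\rd x=-y\,\Pi+\ri\,w_I\rd\q_I~,\quad
\rd w_J=y\,\rd\q_J-x\bar\chi_J+w_K\bar r_{KJ}~,\quad
\rd y=x\bar k+\ri\,w_I\bar\chi_I~.
\label{rows}
\end{equation}
We may take $x$ to be bosonic, after multiplying the row by an odd constant if necessary. The first equation gives $y=-\pa x$ and $w_I=\ri D_Ix$. Thus $\Psi$ is determined by its second column $X$:
\begin{equation}
\Psi\,(\lambda,\mu,\ri\e)^{\rm T}=-\lambda\,\pa X+\mu X+\e\cdot DX~.
\label{frame}
\end{equation}
The other two equations in \eqref{rows} become
\begin{subequations}\label{Hill}
\begin{align}
D_{[I}D_{J]}X+\ri\,\Sigma_{IJK}D_KX-\ri J_{IJ}X&=0~,\label{Hill1}\\
\pa D_IX+J_{IK}D_KX-\ri\,G_IX&=0~,\\
\pa^2X+G_ID_IX+TX&=0~.
\end{align}
\end{subequations}
For $p=0$ this is the Hill equation. For its supersymmetric versions with small $p$ and their projective geometry, see \cite{Radul,MD}.

Since $\Psi$ preserves \eqref{inner}, we have
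\begin{equation}
\ip{X}{\rd X}=\Pi~.
\label{contact}
\end{equation}
Conversely, let $X$ be a real even supertwistor field obeying \eqref{contact}, and define $\Psi$ by \eqref{frame}. Evaluate \eqref{contact} and its exterior derivative on $\pa$ and $\e\cdot D$, with $\e$ constant. Using $[\e\cdot D,\e'\cdot D]=-2\ri\,\e\cdot\e'\,\pa$, we get
\begin{equation}
\ip{X}{\pa X}=1~,\quad \ip{X}{\e\cdot DX}=\ip{\pa X}{\e\cdot DX}=0~,\quad
\ip{\e\cdot DX}{\e'\cdot DX}=\ri\,\e\cdot\e'~.
\label{gram}
\end{equation}
Hence $\Psi$ is orthosymplectic. The second column of $\Psi^{-1}\rd\Psi$ is $\Psi^{-1}\rd X=(-\Pi,0,\ri\,\rd\q)^{\rm T}$, which is \eqref{chiraldef}. Therefore \emph{chiral connections correspond to solutions of \eqref{contact} modulo constant $\sOSp_+(p|2;{\mathbb R})$ transformations.}

The three-form is recovered from \eqref{Hill1} and \eqref{gram}:
\begin{equation}
\e_I\e_J\e_K\Sigma_{IJK}=\ip{(\e\cdot D)^2X}{\e\cdot DX}~.
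\label{SigmaX}
\end{equation}

\subsection{Bi-supertwistors and the two-point function}

The connection \eqref{omegaa} is the Maurer-Cartan form of $\Psi b$. A Ba\~nados superspace is therefore the pull-back of ${\rm AdS}^{(3|p,q)}$ by the map that selects the two-planes of $\Psi b$. Introduce the even operator
\begin{equation}
\cV=-z\,(\pa_\rL+\pa_\rR)+\vq_\rL\cdot D_\rL+\vq_\rR\cdot D_\rR~,
\end{equation}
which acts on functions of the boundary coordinates. The first two columns of $b$ are $z^{-1/2}(z,0,\ri\vq)^{\rm T}$ and $z^{-1/2}(0,1,0)^{\rm T}$. By \eqref{frame}, the two-planes are
\begin{equation}
\cP_\rL=\frac1{\sqrt z}\,\big(\cV X_\rL\,,\,X_\rL\big)~,\qquad
\cP_\rR=\frac1{\sqrt z}\,\sigma\big(X_\rR\,,\,\cV X_\rR\big)~.
\label{embedding}
\end{equation}
Apart from the common factor, they are linear in the normal coordinates. The vacuum \eqref{poincare} corresponds to $X=(-u,1,\ri\q)^{\rm T}$. The bi-supertwistors of \cite{KT} follow by substitution, and the mixed one is
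\begin{equation}
{\mathbb Z}=\frac1z\Big(X_\rL\otimes\sigma X_\rR-\cV X_\rL\otimes\sigma\cV X_\rR\Big)~.
\end{equation}

Given two points, let $M_\rL$ be the $2\times2$ matrix of inner products between the columns of $\cP_\rL(1)$ and $\cP_\rL(2)$. Define $M_\rR$ in the same way, using $\ip{\cdot}{\cdot}_-$. Then $s^2=-\det(M_\rL-M_\rR)$ is invariant under the AdS supergroup and under $\sSL(2,{\mathbb R})$ at either point. In terms of the chiral bilocal superfields $F=\ip{X(1)}{X(2)}$, eq. \eqref{embedding} gives
\begin{align}
z_1z_2\,s^2={}&(\cV_1F_\rL+\cV_2F_\rR)(\cV_2F_\rL+\cV_1F_\rR)\nonumber\\
&-(F_\rL+\cV_1\cV_2F_\rR)(F_\rR+\cV_1\cV_2F_\rL)~.
\label{twopoint}
\end{align}
In the vacuum $F=u_2-u_1+\ri\,\q_1\cdot\q_2$, and \eqref{twopoint} becomes the two-point function of section 6.4 of \cite{KT}.

\subsection{Transformation to Poincar\'e coordinates}

A map $(u,\q)\to(u',\q')$ is superconformal if $\Pi'=\Lambda\Pi$ with $\Lambda>0$. It then satisfies
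\begin{equation}
D_I\q'_J=\sqrt\Lambda\,R_{IJ}~,\qquad D_I=\sqrt\Lambda\,R_{IJ}D'_J~,
\label{sconf}
\end{equation}
with $R$ orthogonal. We take $\det R=1$.

Near any point, a constant transformation brings $\Psi$ close to the identity. We can then write
\begin{equation}
X=\Lambda^{-1/2}X'~,\qquad X'=(-u',1,\ri\q')^{\rm T}~,
\end{equation}
and \eqref{contact} says precisely that $(u',\q')$ is superconformal. Define
\begin{equation}
n_\rL=-\tfrac12\cV\ln\Lambda_\rL~,\qquad n_\rR=-\tfrac12\cV\ln\Lambda_\rR~,\qquad W=1-n_\rL n_\rR~,
\end{equation}
so that $\cV X=\Lambda^{-1/2}(\cV X'+nX')$. Where $W>0$, multiply both planes \eqref{embedding} on the right by the unimodular matrix
\begin{equation}
N=\frac1{\sqrt W}\begin{pmatrix}1&-n_\rR\\-n_\rL&1\end{pmatrix}
\begin{pmatrix}(\Lambda_\rR/\Lambda_\rL)^{1/4}&0\\0&(\Lambda_\rL/\Lambda_\rR)^{1/4}\end{pmatrix}~.
\end{equation}
With $\tilde z=z\sqrt{\Lambda_\rL\Lambda_\rR}/W$, the result in the left sector is
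\begin{equation}
\cP_\rL N=\frac1{\sqrt{\tilde z}}\Big(\sqrt{\frac{\Lambda_\rR}{\Lambda_\rL}}\,\frac{\cV X'_\rL}{W}\;,\;X'_\rL-\frac{n_\rR}W\,\cV X'_\rL\Big)~,
\end{equation}
and the right sector is its mirror image. The second row is $(0,\tilde z^{-1/2})$, so this plane has the form \eqref{poincare}. We read off the Poincar\'e coordinates:
\begin{subequations}\label{roberts}
\begin{align}
\tilde z&=\frac{z\sqrt{\Lambda_\rL\Lambda_\rR}}{W}~,&
\tilde\vq_\rL&=\sqrt{\frac{\Lambda_\rR}{\Lambda_\rL}}\;\frac{\cV\q'_\rL}{W}~,\\
\tilde u_\rL&=u'_\rL-\frac{n_\rR}W\,\cV u'_\rL~,&
\tilde\q_\rL&=\q'_\rL-\frac{n_\rR}W\,\cV\q'_\rL~,
\end{align}
\end{subequations}
together with the expressions obtained by exchanging L and R.

Equations \eqref{roberts} extend an arbitrary superconformal transformation of ${\mathbb M}^{(2|p,q)}$ to a finite superdiffeomorphism of the bulk. For $p=q=0$ they reduce to the map of \cite{Roberts}. For transformations belonging to the AdS supergroup they give the isometries listed in section 6.2 of \cite{KT}.

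\section{Conformal supercurrents}\label{S6}

We now determine the independent data in a chiral connection and compare them with the supercurrents proposed in \cite{KT}.

\subsection{Superconformal transformations}

If $X'(u',\q')$ is any solution of \eqref{contact} in the primed coordinates, then
\begin{equation}
X(u,\q)=\Lambda^{-1/2}X'(u',\q')
\label{Xlaw}
\end{equation}
is a solution in the unprimed ones. This defines the action of superconformal transformations on Ba\~nados superspaces. Set $\e'_A=\e_IR_{IA}$. By \eqref{sconf}, $\e\cdot DX$ equals $\e'\cdot D'X'$ up to a multiple of $X'$. Inserting this into \eqref{SigmaX}, and using \eqref{gram} and $\e'\cdot\e'=0$, we find
\begin{equation}
\Sigma_{IJK}=\sqrt\Lambda\,R_{IA}R_{JB}R_{KC}\Sigma'_{ABC}+\ri\Lambda^{-1}\big(D_{[I}D_J\q'_{|C|}\big)D_{K]}\q'_C~.
\label{Slaw}
\end{equation}
The last term is the super-Schwarzian of \cite{Schoutens} for $p=3$ and of \cite{KK} in general. For $p\leq2$ we insert \eqref{Xlaw} into \eqref{Hill} and compare the coefficients of $X'$, which gives the standard laws
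\begin{subequations}\label{lowlaw}
\begin{align}
p=0:&\qquad T=\Lambda^2T'-\Lambda^{1/2}\pa^2\Lambda^{-1/2}~,\\
p=1:&\qquad G=\Lambda^{3/2}G'-\ri\Lambda^{1/2}\pa D\Lambda^{-1/2}~,\\
p=2:&\qquad J_{12}=\Lambda J'_{12}-\ri\Lambda^{1/2}D_1D_2\Lambda^{-1/2}~.
\end{align}
\end{subequations}

An infinitesimal transformation is generated by $K_\xi=\xi\pa-\frac\ri2(D_I\xi)D_I$, where $\xi(u,\q)$ is real and bosonic. It has $\Lambda=1+\pa\xi$ and $R_{IJ}=\delta_{IJ}+\lambda_{IJ}$, with $\lambda_{IJ}=-\frac\ri2D_{[I}D_{J]}\xi$. Then \eqref{Slaw} becomes
\begin{equation}
\delta_\xi\Sigma_{IJK}=\big(K_\xi+\tfrac12\pa\xi\big)\Sigma_{IJK}+3\lambda_{[I|L|}\Sigma_{JK]L}+\tfrac12D_{[I}D_JD_{K]}\xi~.
\label{Sinf}
\end{equation}

\subsection{Solution of the constraint}

The restriction of a chiral connection to $\q=0$ is $A\,\rd u$, where
\begin{equation}
A=\left(\begin{array}{cc|c}0&-1&0\\t&0&-g^{\rm T}\\ \hline \ri g&0&j\end{array}\right)~,\qquad t=T|~,\quad g=G|~,\quad j=J|~.
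\label{A}
\end{equation}
This is the connection of \cite{HMS}. We claim that arbitrary component fields $(t,g,j)$ extend to superspace.

Let $\Psi_0(u)$ be an orthosymplectic solution of $\pa\Psi_0=\Psi_0A$, and put
\begin{equation}
X_{\rm WZ}=\Psi_0(u)\,Y~,\qquad Y=(0,\mu,\ri\q)^{\rm T}~,\qquad\mu=\sqrt{1-\ri\,\q\cdot j\q}~.
\label{WZ}
\end{equation}
Since $AY=(-\mu,-\ri\,g\cdot\q,\ri j\q)^{\rm T}$, we have
\begin{equation}
\ip{X_{\rm WZ}}{\rd X_{\rm WZ}}=\ip{Y}{\rd Y}+\ip{Y}{AY}\,\rd u
=\ri\,\q\cdot\rd\q+\big(\mu^2+\ri\,\q\cdot j\q\big)\rd u=\Pi~.
\end{equation}
Thus $X_{\rm WZ}$ defines a chiral connection. Its frame \eqref{frame} equals $\Psi_0$ at $\q=0$, so the connection restricts to \eqref{A}. The matrix $\Psi_0$ drops out of \eqref{SigmaX}, leaving
\begin{equation}
\e_I\e_J\e_K\Sigma_{IJK}=\ip{\nabla_\e^2Y}{\nabla_\e Y}~,\qquad
\nabla_\e=\e\cdot\frac{\pa}{\pa\q}+\ri(\e\cdot\q)(\pa+A)~.
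\label{solution}
\end{equation}
This solves the nonlinear constraint \eqref{constraint} for every $p$. The solution is polynomial in $\q$, in the fields $(t,g,j)$ and in their derivatives, and it starts as $\Sigma_{IJK}=3j_{[IJ}\q_{K]}+O(\q^2)$. We refer to it as the Wess-Zumino gauge.

Let $\cK_0$ be the group of superconformal transformations with $u'|=u$, $\q'|=0$ and $D_I\q'_J|=\delta_{IJ}$. It is generated by the parameters $\xi=O(\q^3)$, and is trivial for $p\leq2$. The general solution is described as follows:
\begin{quote}
\emph{Every chiral connection is obtained from exactly one connection in the Wess-Zumino gauge by exactly one element of $\cK_0$.}
\end{quote}

To see this, note that a superconformal transformation has $\Lambda\delta_{IJ}=D_I\q'_KD_J\q'_K$, and that the $\Pi\wedge\rd\q$ part of $\rd\Pi'=\rd(\Lambda\Pi)$ makes $D_I\Lambda$ proportional to $\pa\q'_JD_I\q'_J$. An element of $\cK_0$ therefore has $\Lambda|=1$ and $D_I\Lambda|=0$. By \eqref{Xlaw} it preserves $\Psi|$, and hence $(t,g,j)$.

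Now let $X$ be any solution of \eqref{contact}, and build $X_{\rm WZ}$ from $\Psi_0=\Psi|$. Because $X$, $\pa X$ and $D_IX$ form a frame, the ray spanned by $X$ defines a local diffeomorphism from ${\mathbb R}^{1|p}$ to projective supertwistor space. The same is true of $X_{\rm WZ}$, and the two maps agree at $\q=0$. There is thus a unique map $(u,\q)\to(u',\q')$, equal to the identity at $\q=0$, such that $X=\Lambda^{-1/2}X_{\rm WZ}(u',\q')$ for some $\Lambda>0$. It is superconformal by \eqref{contact}. Comparing $X$ and $D_IX$ with their Wess-Zumino counterparts at $\q=0$ gives $\Lambda|=1$ and $R|={\bf 1}$, so the map belongs to $\cK_0$. This proves the statement.

It follows that the Ba\~nados superspaces, taken modulo $\cK_0$ in both sectors, are in one-to-one correspondence with the component configurations of \cite{HMS}. A general superconformal transformation changes $A$ by the gauge transformation with parameter $\Psi^{-1}\delta\Psi|$ and preserves the form \eqref{A}. It therefore induces one of the asymptotic symmetries found in \cite{HMS}.

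As an example, take $g=j=0$. Then $X=(x_1(u),x_2(u),\ri\q)^{\rm T}$, where $x_1$ and $x_2$ solve $\pa^2x+tx=0$ with unit Wronskian. Equations \eqref{Hill} give
\begin{equation}
T=t~,\qquad G_I=-t\q_I~,\qquad J_{IJ}=-\ri t\q_I\q_J~,\qquad\Sigma_{IJK}=-\ri t\q_I\q_J\q_K~,
\label{example}
\end{equation}
and the one-form in \eqref{vielbein} collapses to
\begin{equation}
\cQ=(z+\ri\,\q\cdot\vq)^2\,t(u)\,\rd u~.
\end{equation}
This lifts every metric \eqref{banados}, including the BTZ black holes, to $(p,q)$ superspace.

\subsection{The case $p\leq4$}

For $p=3$ we have $\Sigma_{IJK}=\ve_{IJK}\Sigma_{123}$. The quadratic term in \eqref{constraint} vanishes, and the equation is solved by $J_{IJ}=\ve_{IJK}D_K\Sigma_{123}$, with no condition on $\Sigma_{123}$.

For $p=4$ we write
\begin{equation}
\Sigma_{IJK}=\ve_{IJKL}\Sigma_L~,\qquad J_{IJ}+\ri\,\Sigma_I\Sigma_J=\tfrac12\ve_{IJKL}B_{KL}~,
\end{equation}
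with $B$ antisymmetric. For $v$ along the fourth axis, \eqref{constraint} reads $D_4\Sigma_L=B_{4L}$ with $L=1,2,3$. By $\sSO(4)$ covariance, the constraint is therefore equivalent to the linear equation
\begin{equation}
D_K\Sigma_L=B_{KL}+\delta_{KL}\varphi~,
\end{equation}
for some $\varphi$. Consider the one-form $\alpha=\ri\,\rd\q_I\Sigma_I+\Pi\varphi$. Its differential has no $\rd\q\wedge\rd\q$ part, and $\rd^2\alpha=0$ then shows that the $\Pi\wedge\rd\q$ part vanishes too. Hence $\alpha=-\rd\cJ$, that is $\Sigma_I=\ri D_I\cJ$. The real superfield $\cJ$ is unconstrained and is defined up to a constant. By \eqref{Slaw} it transforms as a scalar of dimension zero, up to a term independent of $\cJ$.

Together with section \ref{S32}, this identifies the superfield that determines the geometry:
\begin{equation}
\begin{array}{c|ccccc}
p&0&1&2&3&4\\ \hline
\mbox{supercurrent}&T&G&J_{12}&\Sigma_{123}&\cJ\\
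\mbox{dimension}&2&3/2&1&1/2&0
\end{array}
\end{equation}
In each case it is an unconstrained singlet of dimension $\frac12(4-p)$. It is chiral by section \ref{S44}, and it is primary up to a super-Schwarzian by \eqref{Slaw} and \eqref{lowlaw}. Equation \eqref{example}, which for $p=4$ gives $\cJ=t\,\q_1\q_2\q_3\q_4$, shows that $t$ appears as its top component. This is the structure anticipated in \cite{KT}.

\subsection{The case $p\geq5$}

For $p\geq5$ the dimension $\nu=\frac12(4-p)$ is negative. This is known to be an obstacle in superconformal field theory \cite{Schoutens}, and the superconformal algebra has no central extension in this range \cite{KvdL}. These facts do not by themselves prevent a superfield of dimension $\nu$ from serving as a potential for $\Sigma_{IJK}$, as it does for $p=4$. We now exclude this, using a standard type of argument from Lie algebra cohomology.

Let $\cJ$ be an unconstrained singlet superfield on ${\mathbb R}^{1|p}$, transforming as
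\begin{equation}
\delta_\xi\cJ=L_\xi\cJ+c(\xi)~,\qquad L_\xi=K_\xi+\nu\,\pa\xi~.
\label{affine}
\end{equation}
The term $c(\xi)$ is linear in $\xi$ and independent of $\cJ$. It may vanish, and it need not be local. Closure of the algebra means that
\begin{equation}
L_{\xi_1}c(\xi_2)-L_{\xi_2}c(\xi_1)=c([\xi_1,\xi_2])~,\qquad K_{[\xi_1,\xi_2]}=[K_{\xi_1},K_{\xi_2}]~.
\label{cocycle}
\end{equation}
The result is:
\begin{quote}
\emph{For $p\geq5$ and any law \eqref{affine}, there is no superconformally covariant map, local or not, from the superfields $\cJ$ to chiral connections.}
\end{quote}

Assign degree $1$ to $u$ and degree $\frac12$ to $\q$. We say that a homogeneous polynomial $\xi$ of degree $n+1$ has level $n$. The dilatation is $\xi=u$, and $[u,\xi]=n\,\xi$. The elements $\tau$ of negative level are the supertranslations. Note that a shift of $\cJ$ by a fixed superfield $\cJ_0$ changes $c(\xi)$ by $L_\xi\cJ_0$, up to sign.

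The vector fields $K_\tau$ span the tangent space at every point. Hence $c(\tau)$ is the contraction of $K_\tau$ with a one-form, and \eqref{cocycle} says that this form is closed. By the Poincar\'e lemma, a shift of $\cJ$ sets $c(\tau)=0$. Equation \eqref{cocycle} then gives $K_\tau c(u)=0$, so $c(u)$ is constant. As $L_u1=\nu\neq0$, a further constant shift sets $c(u)=0$ without affecting $c(\tau)$.

Suppose that $c$ vanishes at all levels below $n\geq0$, and let $\xi$ have level $n$. Then $K_\tau c(\xi)=c([\tau,\xi])=0$, so $c(\xi)$ is constant. Applying \eqref{cocycle} to $u$ and $\xi$ gives
\begin{equation}
(\nu-n)\,c(\xi)=0~.
\label{resonance}
\end{equation}
Since $\nu<0\leq n$, we have $c(\xi)=0$. By induction $c$ vanishes on all polynomials. The shifted configuration $\cJ=0$ is therefore invariant under every polynomial $\xi$.

A covariant map would send this configuration to an invariant chiral connection, but no such connection exists. Indeed, take $\xi=\eta\,\q_1\q_2\q_3$ with $\eta$ an odd constant. At $\q=0$ all the homogeneous terms in \eqref{Sinf} vanish, and $\delta_\xi\Sigma_{123}|$ is a non-zero multiple of $\eta$ for any $\Sigma$. This completes the proof. For $p\leq3$, by contrast, \eqref{resonance} allows $c\neq0$ at the level $n=\nu$, which is where the super-Schwarzian enters.

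One might try to imitate the $p=4$ case by defining $\cJ$ only modulo a finite-dimensional space $\cal Z$ of zero modes. This space would have to be invariant under all $L_\xi$. The relation $[L_u,\pa]=-\pa$ makes $\pa$ nilpotent on $\cal Z$, so its elements are polynomials. If ${\cal Z}\neq0$, repeated supertranslations produce a non-zero constant in it. Then $\cal Z$ contains $L_\xi1=\nu\,\pa\xi$ for every $\xi$, which is impossible for $\nu\neq0$. Thus ${\cal Z}=0$, and the conclusion is unchanged.

\section{Conclusion}

We have constructed the Ba\~nados geometries of $(p,q)$ AdS superspace and shown that they represent all solutions with Brown-Henneaux asymptotics and flat boundary. The supertwistor description of \cite{KT} applies to each of them, with the flat boundary supertwistor replaced by a solution of \eqref{contact}. For a curved boundary, section \ref{S4} identifies the asymptotic data with the flat superconformal connections of \cite{KR}.

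The supercurrent picture of \cite{KT} holds for $p,q\leq4$. Beyond this range the geometries still exist, but they are governed by the three-form $\Sigma_{IJK}$, with the general solution of its constraint given by \eqref{solution} and the action of $\cK_0$.

Our results have two limitations. The classification concerns a neighbourhood of the boundary and assumes the smoothness stated in \eqref{BHcond}, so it says nothing about the global structure of the interior. The obstruction for $p\geq5$ concerns the affine law \eqref{affine}, which is the one appropriate to a supercurrent. It does not rule out a prepotential that transforms nonlinearly.

It would be interesting to treat the other AdS$_3$ superalgebras considered in \cite{HMS}. According to \cite{KK}, the conditions \eqref{chiraldef} leave no room for a Schwarzian in the cases $\mathfrak{su}(1,1|n)$ with $n>2$ and $\mathfrak{osp}(4^*|4)$. The flat boundary supervielbein would presumably have to be relaxed there.

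\appendix

\section{Conventions and notation}\label{AppA}

Repeated $\sSO(p)$ indices are summed, and $\alpha\cdot\beta=\alpha_I\beta_I$. Antisymmetrisation has weight one. The Levi-Civita symbols are normalised by $\ve_{1\dots p}=1$. A vertical bar after a superfield denotes its value at $\q=0$. Complex conjugation reverses the order of Grassmann variables, and fermionic derivatives act from the left. All fields may depend on auxiliary odd parameters, so that fermionic component fields need not vanish.

For forms $\alpha$ and $\beta$ of degrees $|\alpha|$, $|\beta|$ and Grassmann parities $\e_\alpha$, $\e_\beta$, we use
\begin{equation}
\alpha\wedge\beta=(-1)^{|\alpha||\beta|+\e_\alpha\e_\beta}\,\beta\wedge\alpha~,\qquad
\rd(\alpha\wedge\beta)=\rd\alpha\wedge\beta+(-1)^{|\alpha|}\alpha\wedge\rd\beta~.
\end{equation}
In particular, the forms $\rd\q_I$ commute with each other and anticommute with fermionic functions, and $\rd\Pi=\ri\,\rd\q_I\wedge\rd\q_I$. In \cite{KT} the exterior derivative acts from the right, which accounts for the opposite sign in the Maurer-Cartan equation there.

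\section{Bianchi identities}\label{AppB}

Here we show that \eqref{constraint} and \eqref{traces} imply flatness of the connection \eqref{chiraldef}, \eqref{chiral}. There is nothing to prove for $p=0$, so let $p\geq1$. Denote the left-hand sides of \eqref{MCr}, \eqref{MCchi} and \eqref{MCk} by $F_{IJ}$, $F_I$ and $F$. The other components of the curvature vanish, and the Bianchi identity gives
\begin{subequations}
\begin{align}
F_{IJ}\wedge\rd\q_J&=\Pi\wedge F_I~,\label{B1}\\
\rd F_{IJ}+\bar r_{IK}\wedge F_{KJ}-F_{IK}\wedge\bar r_{KJ}&=\ri\big(\rd\q_I\wedge F_J-\rd\q_J\wedge F_I\big)~,\label{B2}\\
\rd F_I+\bar r_{IJ}\wedge F_J-F_{IJ}\wedge\bar\chi_J&=-\rd\q_I\wedge F~.\label{B3}
\end{align}
\end{subequations}

Equation \eqref{constraint} means that $F_{IJ}=\Pi\wedge C_{IJ}$, where $C_{IJ}=\rd\q_KC_{K,IJ}$ and
\begin{align}
C_{K,IJ}={}&-D_KJ_{IJ}+\ri\,\pa\Sigma_{KIJ}+\ri\big(J_{IM}\Sigma_{KMJ}-\Sigma_{KIM}J_{MJ}\big)\nonumber\\
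&+\ri\big(\delta_{KI}G_J-\delta_{KJ}G_I\big)~.
\end{align}
Modulo $\Pi$, forms are polynomials in the commuting variables $\rd\q_I$, and \eqref{B2} reads
\begin{equation}
(\rd\q\cdot\rd\q)\,C_{IJ}=\rd\q_IF_J-\rd\q_JF_I~.
\end{equation}
Multiply by $\rd\q_L$, sum cyclically over $L,I,J$, and cancel the factor $\rd\q\cdot\rd\q$, which is not a zero divisor. The result is $\rd\q_LC_{IJ}+\rd\q_IC_{JL}+\rd\q_JC_{LI}=0$. Differentiating with respect to $\rd\q_L$ and summing over $L$ gives
\begin{equation}
(p-1)\,C_{IJ}=\rd\q_IC_{L,LJ}-\rd\q_JC_{L,LI}~.
\end{equation}
The trace $C_{L,LJ}$ vanishes by \eqref{trG}. Hence $F_{IJ}=0$ for $p\geq2$, and for $p=1$ this holds trivially.

Now \eqref{B1} gives $F_I=\Pi\wedge\rd\q_KC_{K,I}$, where
\begin{equation}
C_{K,I}=-D_KG_I-\pa J_{IK}-\delta_{IK}T-J_{IM}J_{MK}-\ri\,\Sigma_{KIJ}G_J~.
\end{equation}
Equation \eqref{B2} becomes $\rd\q_I\rd\q_KC_{K,J}=\rd\q_J\rd\q_KC_{K,I}$. Differentiating with respect to $\rd\q_I$ gives $p\,\rd\q_KC_{K,J}=\rd\q_JC_{I,I}$, and the right-hand side vanishes by \eqref{trT}. Thus $F_I=0$. Finally, \eqref{B3} reduces to $\rd\q_I\wedge F=0$, so that $F=0$.

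\end{document}
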